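\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\MPo}{MPo}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\claw}{\xrightarrow{\mathcal{L}}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Q{{\mathbb Q}}

\title[Random cuttings and mixed Poisson distributions]{On the universality of mixed Poisson distributions in random cuttings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

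\begin{abstract}
A finite rooted graph is cut down by deleting uniformly chosen edges, keeping only the component of the root. We prove that the number of cuts removing exactly $j$ edges is within total variation distance $C/\sqrt j$ of a mixed Poisson distribution, with an explicit mixing variable and an absolute constant $C$. Nothing is assumed about the graph. The order $1/\sqrt j$ is optimal, already for trees and whichever mixing distribution is used. The proof rests on a form of the Chen--Stein method in which the Poisson parameter is random and depends on the variable being approximated. For conditioned Galton--Watson trees with a finite third moment and unary vertices we also show that the entire vector of size counts is asymptotically equivalent, in total variation, to that of a critical composition scheme. The counts of the sizes $1,\dots,b$ are jointly mixed Poisson-Rayleigh exactly when $b=o(n)$. For cutting procedures, this answers the questions of Kuba and Panholzer on total variation distances, on the origin of the critical growth rates, and on the comparison of edge and vertex cuts.
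\end{abstract}

\maketitle

\section{Introduction}
The \emph{cutting procedure} of Meir and Moon~\cite{MM} acts on a finite connected graph $G$ with a root. An edge is chosen uniformly at random and deleted, everything no longer connected to the root is discarded, and this is repeated until no edge is left. The \emph{size} of a cut is the number of edges lost in it, the chosen edge included. We write $X_j$ for the number of cuts of size $j$, or \emph{$j$-cuts}.

For a tree, the size of a cut is the number of vertices cut off. The variant in which a random vertex is removed with all its descendants is obtained by adding a new root joined to the old one. Its pieces are distributed as the record-subtrees of a randomly labelled tree~\cite{Janson06,KP}. For a general graph, $X_j$ counts the jumps of height $j$ in the number of open edges of the root cluster, as the parameter of bond percolation runs through $[0,1]$.

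Suppose that every edge is chosen at rate one, and let $G_t$ be the graph just before time $t$. Let $\nu_j(G_t)$ be the number of its edges whose deletion would be a $j$-cut, and set
\begin{equation}\label{eq:A}
A_j=\int_0^\infty \nu_j(G_t)\,dt .
\end{equation}
The main purpose of this article is to prove that, for every $G$ and every $j\ge2$,
\begin{equation}\label{eq:main}
\dtv\big(X_j,\MPo(A_j)\big)\le \frac{C}{\sqrt j},
\end{equation}
where $\MPo(A_j)$ is the mixed Poisson distribution with mixing variable $A_j$ and $C$ is an absolute constant.

\subsection{Motivation}
Kuba and Panholzer~\cite{KP} collected many random discrete structures in which a count passes from a continuous limit law to a mixed Poisson law. For edge and vertex cuts of Cayley-trees of size $n$ they found, by computing factorial moments, a mixed Poisson-Rayleigh law at $j=\Theta(n^{1/3})$, and they transferred it to parking functions. They asked for total variation distances and for a direct explanation of the critical growth rates. They also asked whether Janson's comparison of edge and vertex cuts~\cite{Janson06} extends to the counts of given sizes.

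Since then, Banderier, Kuba and Wallner~\cite{BKW} and Stufler~\cite{Stufler} have established mixed Poisson limit laws and their thresholds for critical composition schemes. Vertex cutting of Cayley-trees is exactly such a scheme, by a theorem of Addario-Berry, Broutin and Holmgren~\cite{ABH}. This relies on the remaining tree being again a random tree of the same family, which holds for few families; see Panholzer~\cite{Pan06}. For general Galton--Watson trees the total number of cuts is well understood~\cite{Janson06}, and cutting of general graphs has been considered by Burghart~\cite{Burghart}. We know of no earlier mixed Poisson law in either generality.

Inequality~\eqref{eq:main} shows that neither a generating function nor a random tree model is needed: the cutting procedure itself produces the mixed Poisson law. It also locates the phase transition at those $j$ for which $A_j$ has order one. For Galton--Watson trees we go further and determine the joint law of all counts.

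\subsection{Notation and terminology}
We write $\dtv$ for the total variation distance and $\claw$ for convergence in distribution. For a non-negative random vector $\bA$, we denote by $\MPo(\bA)$ the law of a vector whose entries are, given $\bA$, independent Poisson variables with means $A_j$. Further, $\Delta f(k)=f(k+1)-f(k)$, and $\be_j$ is the $j$th unit vector. For a vector of counts we put $\|\mathbf y\|=\sum_j jy_j$.

The \emph{branch} of an edge is the set of edges lost when it is cut. The branch \emph{contains} a vertex if this vertex is lost as well. A \emph{$j$-branch} is a branch with $j$ edges; for $j\ge2$ it is the branch of a bridge. Branches containing a common vertex are nested, so a vertex is contained in at most one $j$-branch.

\subsection{Plan of the paper}
Section~\ref{sec:stein} provides a general bound for mixed Poisson approximation. In Section~\ref{sec:graphs} we prove~\eqref{eq:main} and its optimality. Section~\ref{sec:GW} treats Galton--Watson trees and can be read independently. Section~\ref{sec:multi} concerns joint distributions for arbitrary graphs.

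\section{Stein's method and mixed Poisson distributions}\label{sec:stein}
\subsection{The Stein equation and its dependence on the parameter}
Let $\lambda\ge0$, and let $W_{k,u}$ be the sum of independent $\Bin(k,u)$ and $\Po(\lambda(1-u))$ variables. Following Barbour~\cite{Barbour}, for bounded $f$ we set $S_\lambda f(0)=0$ and
\begin{equation}\label{eq:S}
S_\lambda f(k+1)=-\int_0^1\E\,\Delta f(W_{k,u})\,du,\qquad k\ge0 .
\end{equation}
Differentiating $\E f(W_{k,u})$ in $u$ shows that $g=S_\lambda f$ solves
\begin{equation}\label{eq:stein}
\lambda g(k+1)-kg(k)=f(k)-\E f(\Po(\lambda)).
\end{equation}
The first estimate below is classical, see~\cite[Chapter~1]{BHJ}. The second will allow $\lambda$ to be random.

\begin{lemma}[Stein factors]\label{lem:factors}
Let $0\le f\le1$ and $g_\lambda=S_\lambda f$. For $k\ge1$ and $\lambda\ge0$,
\[
|\Delta g_\lambda(k)|\le\frac1{\max\{k,\lambda\}},\qquad
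\Big|\frac{\partial}{\partial\lambda}g_\lambda(k)\Big|\le\frac3{\max\{k,\lambda\}} .
\]
\end{lemma}

\begin{proof}
By continuity we may take $\lambda>0$. Let $p_i=e^{-\lambda}\lambda^i/i!$ and $P_k=p_0+\dots+p_k$. For every bounded $\phi$, with $\bar\phi=\sum_ip_i\phi(i)$, equation~\eqref{eq:stein} gives
\begin{equation}\label{eq:explicit}
\lambda p_k\,S_\lambda\phi(k+1)=\sum_{i\le k}p_i(\phi(i)-\bar\phi)=-\sum_{i>k}p_i(\phi(i)-\bar\phi).
\end{equation}
Since $(p_i)$ is log-concave, $P_k/p_k$ increases in $k$ and $(1-P_k)/p_k$ decreases. Hence $\Delta S_\lambda\one_{\{i\}}(k)\le0$ for $i\ne k$. For $i=k$ the value is $(1-P_k)/\lambda+P_{k-1}/k$. This is at most $1/\max\{k,\lambda\}$, because $(1-P_k)/\lambda\le(1-P_{k-1})/k$ and $P_{k-1}/k\le P_k/\lambda$. The values sum to zero over $i$, and the first estimate follows.

By~\eqref{eq:S}, the quantities $\Delta g_\lambda(k+1)$ and $\partial_\lambda g_\lambda(k+1)$ are the integrals of $-\E\Delta^2f(W_{k,u})$ against $u\,du$ and $(1-u)\,du$, respectively. Therefore
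\[
\partial_\lambda g_\lambda(k+1)=S_\lambda(\Delta f)(k+1)-\Delta g_\lambda(k+1),
\]
and it remains to show that $|S_\lambda(\Delta f)(k+1)|\le2/\max\{k+1,\lambda\}$.

A non-negative unimodal summable sequence $(a_i)$ satisfies $|\sum_ia_i\Delta f(i)|\le\max_ia_i$, as its level sets are intervals, over which $\Delta f$ telescopes. In particular $|\overline{\Delta f}|\le p_m$, where $m=\lfloor\lambda\rfloor$. Take $\phi=\Delta f$ in~\eqref{eq:explicit}. If $k<m$, the first sum has modulus at most $p_k+p_mP_k\le2p_k$, which gives the bound $2/\lambda$. If $k\ge m$, the second sum has modulus at most $p_{k+1}+p_m(1-P_k)\le2p_{k+1}$. Since $\lambda p_k=(k+1)p_{k+1}$, this gives the bound $2/(k+1)$.
\end{proof}

\subsection{A basic approximation theorem}
Let $\eta$ be a Poisson process with $\sigma$-finite intensity measure $dx$, and let $h(x,\eta)\in\{0,1\}$ be measurable. Consider
\[
X=\sum_{x\in\eta}h(x,\eta-\delta_x),\qquad A=\int h(x,\eta)\,dx .
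\]
A superscript $x$ indicates that a functional is evaluated at $\eta+\delta_x$. The Mecke equation~\cite[Theorem~4.1]{LP} gives, for non-negative functionals $Z$,
\begin{equation}\label{eq:mecke}
\E(XZ)=\E\int h(x,\eta)Z^x\,dx .
\end{equation}
Note that $X^x\ge1$ whenever $h(x,\eta)=1$.

\begin{theorem}\label{thm:stein}
If $\E A<\infty$, then
\[
\dtv\big(X,\MPo(A)\big)\le\E\int h(x,\eta)\bigg(\frac{|X^x-X-1|}{\min\{X+1,X^x\}}+\frac{3\,|A^x-A|}{X+1}\bigg)dx .
\]
\end{theorem}

\begin{remark}
The Poisson approximations of Barbour and Brown~\cite{BB} and Peccati~\cite{Peccati} are useful when the compensator, or its analogue, is close to a constant. Here $A$ may fluctuate arbitrarily, and $X$ need not be close to Poisson conditionally on $A$. What matters is that $A$ reacts little to the points being counted. Conditions of this kind appear for Gaussian mixtures in the work of Nourdin, Nualart and Peccati~\cite{NNP}, and in Herry's qualitative limit theorems for Poisson mixtures~\cite{Herry}. For Cox process approximation see also~\cite{DV}. The denominators above are what will make~\eqref{eq:main} independent of $\E X_j$.
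\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
Let $0\le f\le1$, so that $|g_\lambda|\le1$ by~\eqref{eq:S}. Insert $\lambda=A$ and $k=X$ into~\eqref{eq:stein} and apply~\eqref{eq:mecke}:
\[
\E f(X)-\E f(\MPo(A))=\E\int h(x,\eta)\big(g_A(X+1)-g_{A^x}(X^x)\big)dx .
\]
Pass first from $g_A(X+1)$ to $g_{A^x}(X+1)$, then to $g_{A^x}(X^x)$, and use Lemma~\ref{lem:factors}.
\end{proof}

\section{Cutting down arbitrary graphs}\label{sec:graphs}
\subsection{The universal law}
\begin{theorem}\label{thm:main}
Let $j\ge2$.
\begin{itemize}
\item[(a)] For every finite connected rooted graph,
\[
\dtv\big(X_j,\MPo(A_j)\big)\le\frac{4000}{\sqrt j}\;\P\{X_j\ge1\}.
\]
\item[(b)] There is a rooted tree such that $\dtv(X_j,\MPo(\Lambda))\ge1/(256\sqrt j)$ for every non-negative random variable $\Lambda$.
\end{itemize}
\end{theorem}

By averaging, part (a) also holds for random graphs. This determines all possible limit laws.

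\begin{coroll}\label{cor:limits}
Consider any sequence of random finite connected rooted graphs, indexed by $n$, and let $j=j(n)\to\infty$.
\begin{itemize}
\item[(i)] If $\lambda_n\to\infty$, then $X_j/\lambda_n\claw\Lambda$ if and only if $A_j/\lambda_n\claw\Lambda$.
\item[(ii)] $X_j$ converges in distribution if and only if $A_j\claw\Lambda$ for some finite $\Lambda$. The limit is then $\MPo(\Lambda)$.
\end{itemize}
Every mixed Poisson distribution arises in (ii) for suitable random trees.
\end{coroll}

\begin{remark}
In graphs with cycles it is essential that sizes count edges. If a complete graph on $j$ vertices is joined to the root by a bridge, then with probability tending to one exactly one cut removes $j$ vertices. No mixed Poisson law is concentrated at $1$.
\end{remark}

\subsection{The effect of one additional cut}
We drive the procedure by a Poisson process $\eta$ of rate one on $E(G)\times(0,\infty)$. A point $(e,t)$ cuts $e$ at time $t$, provided that $e$ is still present. Let $h_j((e,t),\eta)=1$ if $e$ is the bridge of a $j$-branch of $G_t$, and $0$ otherwise. This depends only on the points before time $t$, and the pair $(X,A)$ of Section~\ref{sec:stein} becomes $(X_j,A_j)$.

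For a vertex $v$, let $I_v(t)$ be the indicator that $v$ is lost after time $t$ in a $j$-cut. Let $L_v(t)$ be the total time after $t$ during which $v$ is contained in a $j$-branch. Put $U_v(t)=I_v(t)+L_v(t)$.

\begin{lemma}\label{lem:add}
Let $B$ be a $j$-branch of $G_t$ with bridge $e=vw$, where $B$ contains $w$. Let $x=(e',t)$ with $e'\in B$. Then $|X_j^x-X_j|\le2$. If $e'=e$, then moreover $X_j^x\ge X_j-1$ and
\[
|X_j^x-X_j-1|+|A_j^x-A_j|\le U_v(t)+U_w(t)+U_v^x(t).
\]
\end{lemma}

\begin{proof}
Let $s>t$. The graphs $G_s$ and $G_s^x$ agree outside $B$. An edge outside $B$ has the same branch in both, unless this branch contains $v$. All edges of $B$ that are present have branches with fewer than $j$ edges, with the possible exception of $e$ in $G_s$, whose branch contains $w$. Consequently
\[
X_j^x-X_j=\one_{\{e'=e\}}+I_v^x(t)-I_v(t)-I',\qquad A_j^x-A_j=L_v^x(t)-L_v(t)-L',
\]
with $0\le I'\le I_w(t)$ and $0\le L'\le L_w(t)$.
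\end{proof}

A given vertex spends little time in $j$-branches. We need this under the weight $1/(1+X_j)$, which depends on the whole future and may favour rare events.

\begin{lemma}[Weighted anti-concentration]\label{lem:anti}
For every finite connected rooted graph, every vertex $v$ and every $a\ge1$,
\[
\E\Big(\frac{U_v(0)}{a+X_j}\Big)\le\frac{60}{\sqrt j}\,\E\Big(\frac1{a+X_j}\Big).
\]
\end{lemma}

\begin{proof}
Let $\Q$ be the law of the cutting process weighted by $1/(a+X_j)$ and normalized. We have to show that $\E_\Q U_v(0)\le60/\sqrt j$.

Write $\psi(H,a')=\E_H(1/(a'+X_j))$ for the procedure started from a graph $H$. The current graph $H$, together with the value $a'$ of $a$ plus the number of $j$-cuts so far, is a finite Markov chain. The law $\Q$ is its Doob transform by $\psi$. Under $\Q$ an edge $e'$ of $H$ is therefore cut at rate
\[
\frac{\E_H\big(1/(a'+X_j^{x})\big)}{\E_H\big(1/(a'+X_j)\big)},\qquad x=(e',0).
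\]
By Lemma~\ref{lem:add}, this rate lies in $[\frac13,3]$ if $e'$ belongs to a $j$-branch. We use no information on the other rates.

Let $e_1,e_2,\dots$ be the successive bridges whose branch is a $j$-branch containing $v$. The branch of a bridge can only shrink, so each $e_i$ plays this role during a single time interval, which we call phase $i$. During phase $i$ the edges $e_1,\dots,e_{i-1}$ still separate $v$ from the root, and their branches have fewer than $j$ edges. By nestedness, $e_1,\dots,e_i$ all belong to the current $j$-branch. Cutting any of them discards $v$.

A cut outside the current branch either leaves it intact or discards $v$. A cut inside it ends the phase. Such cuts have total rate between $j/3$ and $3j$, of which at least $i/3$ is due to $e_1,\dots,e_i$. Hence, given the past at the start of phase $i$, this phase has mean length at most $3/j$, and phase $i+1$ takes place with probability at most $1-i/(9j)$. Thus
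\[
\E_\Q L_v(0)\le\frac3j\sum_{i\ge1}e^{-(i-1)^2/(18j)}\le\frac3j\Big(1+\sqrt{9\pi j/2}\Big)\le\frac{15}{\sqrt j}.
\]
Finally, $v$ can be lost in a $j$-cut only during a phase, and then at rate at most $3$. So $\E_\Q I_v(0)\le3\,\E_\Q L_v(0)$.
\end{proof}

\subsection{Upper and lower bounds}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) We drop the index $j$. If $h(x,\eta)=1$, then $X^x\ge\max\{1,X-1\}\ge(X+1)/3$. Theorem~\ref{thm:stein} and Lemma~\ref{lem:add} yield
\[
\dtv(X,\MPo(A))\le3\,\E\int h(x,\eta)\,\frac{U_v(t)+U_w(t)+U_v^x(t)}{1+X}\,dx,
\]
where $x=(vw,t)$. Condition on the points before time $t$. Lemma~\ref{lem:anti} applies to the first two terms, with the graph $G_t$ and with $a$ equal to one plus the number of earlier $j$-cuts.

For the third term, replace $1+X$ by $1+X^x$, apply Lemma~\ref{lem:anti} with $a+1$ to the graph left after the cut $x$, and return to $1+X$. Each of the two replacements costs a factor of at most $3$. Altogether
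\[
\dtv(X,\MPo(A))\le3\cdot(2+9)\cdot\frac{60}{\sqrt j}\,\E\Big(\frac A{1+X}\Big).
\]
Since $X^x\le2(1+X)$, equation~\eqref{eq:mecke} shows that
\[
\E\Big(\frac A{1+X}\Big)\le2\,\E\int\frac{h(x,\eta)}{X^x}\,dx=2\,\P\{X\ge1\}.
\]

(b) Consider a path of $d=\lfloor\sqrt j\rfloor$ edges starting at the root, with $j-1$ leaves attached to its far end. This tree has fewer than $2j$ edges, so $X_j$ is a Bernoulli variable, with mean $q$ say. Let $0\le i<d$. A $j$-cut occurs if the first $i$ cuts remove leaves and the next one hits the $(i+1)$st edge of the path, counted from the far end. Before each of these steps there are between $j$ and $2j$ edges, whence
\[
q\ge\frac1{2j}\sum_{i=0}^{d-1}\Big(1-\frac{id}j\Big)\ge\frac d{4j}\ge\frac1{8\sqrt j}.
\]

Identify the roots of $\ell=\lceil1/(2q)\rceil$ copies of this tree. Now $X_j$ has the law $\Bin(\ell,q)$, whose point probabilities satisfy
\[
p_1^2-2p_0p_2=\ell q^2(1-q)^{2\ell-2}\ge q/8 .
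\]
For a mixed Poisson law, $p_1^2-2p_0p_2\le0$ by the Cauchy--Schwarz inequality. The values of this expression for two laws differ by at most $4\dtv$. Hence $\dtv\ge q/32$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
By Theorem~\ref{thm:main} we may replace $X_j$ by a variable $Y$ that is $\Po(A_j)$ given $A_j$. Chebyshev's inequality gives $(Y-A_j)/(\lambda_n+A_j)\to0$ in probability, which proves (i). The variables $Y$ are tight if and only if the $A_j$ are, and $\E(1-s)^Y=\E e^{-sA_j}$ for $0\le s\le1$. A Laplace transform is determined by its values on $[0,1]$, so (ii) follows.

For the last assertion, attach $\lfloor j\Lambda\rfloor$ paths of length $j$ to a root. Given $\Lambda$, the count $X_j$ then has the law $\Bin(\lfloor j\Lambda\rfloor,1/j)$.
\end{proof}

\section{Mixed Poisson-Rayleigh laws for Galton--Watson trees}\label{sec:GW}
Let $T_n$ be a Galton--Watson tree conditioned to have $n$ vertices, whose offspring variable $\xi$ satisfies
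\begin{equation}\label{eq:xi}
\E\xi=1,\qquad\sigma^2=\operatorname{Var}\xi>0,\qquad\E\xi^3<\infty,\qquad\P\{\xi=1\}>0 .
\end{equation}
This covers Cayley-trees, plane trees, binary trees and Motzkin trees. Constants in this section may depend on $\xi$. We treat edge cuts ($\eps=1$) and vertex cuts ($\eps=0$) together. Let $\bJ_n$ be the sequence of the sizes of the successive cuts; its sum is $N=n-\eps$. Let $X_{n,j}$ be the number of its terms equal to $j$.

Let $\pi_j>0$ be the probability that the unconditioned tree has $j$ vertices, and put $T(z)=\sum_j\pi_jz^j$. The critical composition scheme $1/(1-T(z))=\sum_Nu_Nz^N$ defines a random sequence $\bJ_N^*$ by
\[
\P\{\bJ^*_N=(j_1,\dots,j_\ell)\}=\frac{\pi_{j_1}\cdots\pi_{j_\ell}}{u_N},\qquad j_1+\dots+j_\ell=N .
\]
Let $Y_{N,j}$ be the number of its terms equal to $j$. Finally, let $R$ have the Rayleigh density $ce^{-c^2/2}$, $c>0$, and set $\lambda_{n,j}=\sigma\sqrt n\,\pi_j$.

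\begin{theorem}\label{thm:GW}
Assume~\eqref{eq:xi} and let $n\to\infty$.
\begin{itemize}
\item[(a)] $\dtv\big((X_{n,j})_{j\ge1},(Y_{n-\eps,j})_{j\ge1}\big)\to0$.
\item[(b)] For $1\le b=b(n)\le n$, we have
\[
\dtv\Big((X_{n,j})_{j\le b},\,\MPo\big((\lambda_{n,j}R)_{j\le b}\big)\Big)\to0
\]
if and only if $b=o(n)$.
\end{itemize}
\end{theorem}

The following consequences are immediate.

\begin{coroll}
The vectors of all size counts for edge cuts of $T_{n+1}$ and for vertex cuts of $T_n$ can be coupled to agree with probability tending to one. For both procedures and $j=j(n)$:
\begin{itemize}
\item[(i)] if $\lambda_{n,j}\to\infty$, then $X_{n,j}/\lambda_{n,j}\claw R$;
\item[(ii)] if $\lambda_{n,j}\to\rho\in(0,\infty)$, then $X_{n,j}\claw\MPo(\rho R)$.
\end{itemize}
\end{coroll}

\begin{remark}
As $j\to\infty$ we have $\lambda_{n,j}\sim\sqrt{n/(2\pi j^3)}$, whatever the offspring law. The critical order $n^{1/3}$ is the one suggested by~\eqref{eq:A}: initially there are about $n\pi_j$ branches of size $j$, and a typical one survives for a time of order $n^{-1/2}$. For Cayley-trees, statements (i) and (ii) are due to~\cite{KP}, and for $\eps=0$ the distance in (a) is zero~\cite{ABH}.
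\end{remark}

We use the following known facts. Let $\Sigma_k$ be a sum of $k$ independent copies of $\xi$, put $q_k(m)=\P\{\Sigma_k=k-1+m\}$, and let $\varphi$ be the centred normal density of variance $\sigma^2$. The Otter--Dwass formula gives $\pi_k=q_k(0)/k$ and $u_k=\E(k-\Sigma_k)^+/k$. The local limit theorem and the non-uniform Berry--Esseen bound~\cite[Chapters~VII and~V]{Petrov} yield, uniformly in $m$,
\begin{equation}\label{eq:llt}
q_k(m)=\frac{\varphi(m/\sqrt k)}{\sqrt k}+\Oh\Big(\frac1k\Big),\qquad u_k=\frac{\sigma}{\sqrt{2\pi k}}+\Oh\Big(\frac1k\Big).
\end{equation}
By~\cite[Theorem~1.13]{Janson06}, the number $w_h$ of vertices of $T_n$ at depth $h\ge1$ satisfies
\begin{equation}\label{eq:levels}
\E w_h^2=\Oh(h^2),\qquad\text{uniformly in }n .
\end{equation}
Lastly, the fraction of vertices of $T_n$ whose subtree has $s$ vertices tends to $\pi_s$ in probability, for each fixed $s$; see~\cite{Aldous} and~\cite[Theorem~7.12]{Janson12}.

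\subsection{A random preservation property}
In general the remaining tree is not distributed as any $T_k$. We repair this by leaving a \emph{stub} in the place of each subtree that is cut off; compare the pruned Galton--Watson trees of Aldous and Pitman~\cite{AP}. A \emph{$(k,m)$-tree} is a plane tree with $k$ vertices and $m$ additional leaves, the stubs, which do not count as vertices. Its weight is $\prod_v\P\{\xi=d(v)\}$, where $d(v)$ counts the children and stubs of $v$. By the cycle lemma, the total weight of all $(k,m)$-trees is
\[
W(k,m)=\frac{q_k(m)}k\binom{k-1+m}m .
\]
A random $(k,m)$-tree is one chosen proportionally to its weight.

\begin{lemma}\label{lem:chain}
The pair $(k,m)$ evolves as a Markov chain started at $(n,0)$. Given its history, the remaining tree is a random $(k,m)$-tree. For $j<k$, the next cut removes $j$ vertices and $r$ stubs, and so leads to $(k-j,m-r+1)$, with probability
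\begin{equation}\label{eq:trans}
\frac{k+m}{j(k-\eps)}\cdot\frac{q_j(r)\,q_{k-j}(m-r+1)}{q_k(m)}\cdot H(r),\qquad
H(r)=\frac{\binom{j-1+r}r\binom{k-j+m-r}{m-r}}{\binom{k+m}m}.
\end{equation}
\end{lemma}

\begin{proof}
Mark in a $(k,m)$-tree a non-root vertex whose subtree is a $(j,r)$-tree. Cutting there is a weight-preserving bijection onto the pairs formed by a $(j,r)$-tree and a $(k-j,m-r+1)$-tree with a marked stub. Hence the remaining tree is again chosen proportionally to its weight, and the transition has probability
\[
\frac{W(j,r)\,(m-r+1)\,W(k-j,m-r+1)}{(k-\eps)\,W(k,m)},
\]
which equals~\eqref{eq:trans}.
\end{proof}

For vertex cuts there is also the transition $j=k$, of probability $1/k$. The law $H$ is beta-binomial, with mean $mj/(k+1)$ and, if $m\le k$, variance at most $m$.

\subsection{Comparison with the composition scheme}
Let $P(j)$ be the probability that the next cut from the state $(k,m)$ has size $j$. In $\bJ^*_N$, the corresponding probability for the remaining sum $k-\eps$ is
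\[
P^*(j)=\pi_j\,\frac{u_{k-\eps-j}}{u_{k-\eps}} .
\]
Put $\gamma=1/100$. We call a state \emph{good} if $m^2\le2\gamma\sigma^2k\log k$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:hell}
Uniformly over good states, $\sum_j\big(\sqrt{P(j)}-\sqrt{P^*(j)}\big)^2=\Oh(k^{-7/12})$.
\end{lemma}

\begin{proof}
We may assume that $k$ is large. In a good state $m=\Oh(k^{1/2+\gamma})$ and $\varphi(m/\sqrt k)\ge\varphi(0)k^{-\gamma}$. Hence $1/q_k(m)=\Oh(k^{1/2+\gamma})$. We distinguish three ranges of $j$.

Let $j\le k^{3/4}$. By~\eqref{eq:llt} and the positivity of all $\pi_j$, the ratio $q_j(r)/q_j(0)$ is bounded and equals $1+\Oh(r/\sqrt j)$. Moreover,
\[
q_{k-j}(m-r+1)=q_k(m)+\Oh\big((r+\sqrt j)/k\big).
\]
The mean of $H$ is $\Oh(k^\gamma j/\sqrt k)=\Oh(\sqrt j)$. Summing~\eqref{eq:trans} over $r$ thus gives $P(j)=\pi_j(1+\Oh(k^\gamma\sqrt{j/k}))$. By~\eqref{eq:llt}, the same holds for $P^*(j)$. This range contributes
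\[
\Oh\Big(k^{2\gamma-1}\sum_{j\le k^{3/4}}j\pi_j\Big)=\Oh(k^{2\gamma-5/8}).
\]

Let $k^{3/4}<j<k-k^{3/4}$. Under $H$, the mean of $|r-mj/k|$ is $\Oh(k^{1/4+\gamma})$. As $\varphi$ is bounded and Lipschitz, \eqref{eq:llt} gives
\begin{multline*}
\sqrt{j(k-j)}\sum_rH(r)\,q_j(r)\,q_{k-j}(m-r+1)\\
=\varphi\Big(\frac{m\sqrt j}k\Big)\varphi\Big(\frac{m\sqrt{k-j}}k\Big)+\Oh(k^{\gamma-1/8}).
\end{multline*}
The product on the right equals $\varphi(0)\varphi(m/\sqrt k)$. So $m$ cancels from the main term:
\[
P(j)=\varphi(0)\,j^{-3/2}\sqrt{\frac k{k-j}}\,\big(1+\Oh(k^{2\gamma-1/8})\big).
\]
Again the same holds for $P^*(j)$. The main terms sum to $\Oh(k^{-3/8})$, so this range contributes $\Oh(k^{4\gamma-5/8})$.

For $j\ge k-k^{3/4}$, both $P(j)$ and $P^*(j)$ are $\Oh(k^{\gamma-1}(k-j+1)^{-1/2})$. This range contributes $\Oh(k^{\gamma-5/8})$. Since $4\gamma-5/8<-7/12$, the lemma follows.
\end{proof}

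\begin{lemma}\label{lem:bad}
The probability that the chain visits a bad state with $k>L$ tends to zero as $L\to\infty$, uniformly in $n$.
\end{lemma}

\begin{proof}
Vertex cutting is edge cutting stopped when the root is chosen, so we consider edge cutting, in continuous time. Let $K(t)$ be the number of vertices at time $t$. Two vertices at depths $h$ and $h'$ both survive with probability at most $e^{-t(h+h')/2}$. By~\eqref{eq:levels} and Minkowski's inequality,
\[
\E K(t)^2\le\E\Big(\sum_{h\ge0}w_he^{-th/2}\Big)^2=\Oh(t^{-4}),\qquad t\le1.
\]

Let $\kappa$ be a large power of two, $\mu=\sqrt{2\gamma\sigma^2\kappa\log\kappa}$ and $t=\mu/(16\kappa)$. Suppose that a bad state with $\kappa\le k<2\kappa$ is visited. Then either $K(t)\ge\kappa$, which has probability $\Oh(\log^{-2}\kappa)$, or the set $D=\{k<2\kappa,\ m>\mu\}$ is entered before time $t$.

At a fixed time $s\le2t$, explore the component of the root one edge after another. Each edge is found to be cut with probability at most $2t$, independently of the others. If the state lies in $D$, then at least $\mu$ cuts are found within the first $3\kappa$ examinations. As $6\kappa t=3\mu/8$, Chernoff's bound shows that this has probability at most $e^{-c\mu}$, for some $c>0$. So the mean time spent in $D$ before $2t$ is at most $2te^{-c\mu}$.

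On entering $D$, the chain stays for a time $1/(2\kappa)\le t$ with probability at least $1/e$. Hence $D$ is entered before time $t$ with probability $\Oh(\mu e^{-c\mu})$. Both bounds are summable over the powers of two.
\end{proof}

For a sequence $\bJ$, let $\bJ^L$ be its initial segment up to the first moment at which the sum of the remaining terms is at most $L$.

\begin{lemma}\label{lem:stopped}
We have $\lim_{L\to\infty}\sup_n\dtv\big(\bJ_n^L,(\bJ_N^*)^L\big)=0$.
\end{lemma}

\begin{proof}
Modify the cutting chain so that it uses $P^*$ from its first bad state on. By Lemma~\ref{lem:bad}, it suffices to treat the modified chain.

The affinity $\sum_j\sqrt{P(j)P^*(j)}$ is concave in $P$. Given only the earlier sizes, with remaining sum $k$, the law of the next size is a mixture of $P^*$ and of laws covered by Lemma~\ref{lem:hell}. Its affinity with $P^*$ is thus at least $1-\beta(k)$, where $\beta(k)=Ck^{-7/12}$.

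Let $\delta=L^{-1/24}$. Truncate both stopped sequences before the first step at which the accumulated sum of the values $\beta(k)$ would exceed $\delta$. Backward induction over the steps shows that the truncated laws have affinity at least $1-\delta$. Their distance is therefore at most $\sqrt{2\delta}$.

Undoing the truncation adds at most the probability that $(\bJ^*_N)^L$ was truncated. Its remaining sum visits $k$ with probability $u_{N-k}u_k/u_N$. By Markov's inequality and~\eqref{eq:llt}, truncation has probability
\[
\Oh\bigg(\frac1\delta\sum_{L<k\le N}k^{-7/12}\sqrt{\frac N{k(N-k+1)}}\bigg)=\Oh(L^{-1/24}).\qedhere
\]
\end{proof}

\subsection{The last cuts}
The last few cuts need not follow the composition scheme. We show that the randomness of the first cuts hides them.

\begin{lemma}\label{lem:first}
Fix $j$. The first term of $\bJ_n$ equals $j$ with probability tending to $\pi_j$. Conditionally on this event, the rest of the sequence is at total variation distance $o(1)$ from $\bJ_{n-j}$.
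\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:trans} with $m=0$. The remaining tree is a random $(k,1)$-tree with $k=n-j$. Let $v$ be the vertex carrying the stub.

Let $c_s$ be the total weight of plane trees with $k-s$ vertices and one distinguished place for a subtree. Let $F_s$ count the vertices of $T_k$ whose subtree has $s$ vertices. Then $c_s\pi_s=\pi_k\E F_s$, so that $c_s\sim k\pi_k\sim W(k,1)$ for fixed $s$. Let $\omega_s$ be the total weight of the $(s,1)$-trees with the stub at the root. The subtree of $v$ has $s$ vertices with probability $c_s\omega_s/W(k,1)\to\omega_s$. Since $\sum_s\omega_s=\E\xi=1$, we may condition on a fixed value of $s$.

Replace the subtree of $v$ by an independent copy of $T_s$. The resulting tree has the law of $T_k$ biased by $F_s$, and $v$ is uniform among the $F_s$ vertices counted. As $F_s/k\to\pi_s>0$ in $L^1$, this law is at distance $o(1)$ from that of $T_k$. By~\eqref{eq:levels}, the depth of $v$ tends to infinity in probability.

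Use the same clocks in the original and the modified tree. With probability tending to one, $v$ is lost before any of the $s-1$ edges in its subtree is chosen. In that case both trees produce the same sequence of sizes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GW}(a)]
Fix $L$. Let $\bX^\circ$ be the vector of counts of $\bJ_n^L$, and let $\tau$ be the rest of $\bJ_n$. Write $\mathcal L_n(\mathbf y)$ for the law of $(\bX^\circ+\mathbf y,\tau)$. We claim that, for fixed $j$,
\begin{equation}\label{eq:shift}
\dtv\big(\mathcal L_n(\be_j),\mathcal L_{n+j}(\mathbf 0)\big)\to0 .
\end{equation}

Fix $\theta>0$, and let $\Pi$ be a vector of independent $\Po(\theta\pi_i)$ variables, $i\ge1$. Apply Lemma~\ref{lem:first} repeatedly, to an independent $\Po(\theta)$ number of initial terms. This shows that $\mathcal L_{n+j}(\mathbf 0)$ is within $o(1)$ of the mixture $\E\,\mathcal L_{n+j-\|\Pi\|}(\Pi)$; the event $\|\Pi\|>n/2$ has probability $o(1)$ and may be ignored. In the same way, $\mathcal L_n(\be_j)$ is within $o(1)$ of this mixture with $\Pi+\be_j$ in place of $\Pi$. Since $\dtv(\Pi,\Pi+\be_j)\to0$ as $\theta\to\infty$, the claim follows.

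Iterating~\eqref{eq:shift}, we get $\dtv(\mathcal L_n(\mathbf y),\mathcal L_n(\mathbf y'))\to0$ for fixed vectors with $\|\mathbf y\|=\|\mathbf y'\|<\infty$. Now $\tau$ ranges over a finite set that depends only on $L$. For each of its values, we may thus replace its terms by terms equal to $1$ with the same sum:
\[
\dtv\big((X_{n,j})_{j\ge1},\ \bX^\circ+(N-\|\bX^\circ\|)\be_1\big)\to0 .
\]
The same argument applies to $\bJ_N^*$, for which the assertion of Lemma~\ref{lem:first} follows directly from $u_{N-j}/u_N\to1$. The approximating vectors are the same function of $\bJ_n^L$ and of $(\bJ_N^*)^L$. Letting $L\to\infty$ and using Lemma~\ref{lem:stopped} completes the proof.
\end{proof}

\subsection{Mixed Poisson approximation of the scheme}
The last step adapts the conditioning argument of Arratia and Tavar\'e~\cite{AT}.

\begin{proof}[Proof of Theorem~\ref{thm:GW}(b)]
Suppose that $b\ge\delta n$ along a subsequence. With probability bounded away from zero, the mixed Poisson vector then has more than $2/\delta$ parts with sizes in $(\delta n/2,\delta n]$. This is impossible for a tree with $n$ vertices.

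Now let $b=o(n)$. By (a) we may work with $Y_{N,j}$. Let $Z_j(t)$ be independent $\Po(t\pi_j)$ variables. For $\|\mathbf y\|=N$,
\[
\P\{(Y_{N,j})_j=\mathbf y\}=\frac{(\sum_jy_j)!}{u_N}\prod_j\frac{\pi_j^{y_j}}{y_j!}=\frac1{u_N}\int_0^\infty\prod_j\P\{Z_j(t)=y_j\}\,dt .
\]
Substitute $t=c\sigma\sqrt n$, and regard the integrand as a joint law of $c$ and $\mathbf y$. We compare its marginal on $(c,y_1,\dots,y_b)$ with the joint law of $R$ and the mixed Poisson vector. The density of the former with respect to the latter is
\[
D_n=\frac{\sigma\sqrt n}{u_N}\cdot\frac{\P\{V=v\}}{c\,e^{-c^2/2}},\qquad V=\sum_{j>b}jZ_j(t),\quad v=N-\sum_{j\le b}jy_j .
\]
The distance in question is at most $\E(1-D_n)^+$, computed under the latter law. For fixed $c$, the mean of $N-v$ is $\Oh(\sqrt{nb})=o(n)$. Also $\sigma\sqrt n/u_N\sim n\sqrt{2\pi}$. By dominated convergence it suffices to prove, for fixed $c$ and $v\sim n$, that
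\begin{equation}\label{eq:fatou}
\liminf_{n\to\infty}\,v\,\P\{V=v\}\ge\frac{c\,e^{-c^2/2}}{\sqrt{2\pi}} .
\end{equation}

From $\pi_j\sim j^{-3/2}/(\sigma\sqrt{2\pi})$ we get $\E e^{-\theta V/n}\to e^{-c\sqrt{2\theta}}$. Thus $V/n\claw\zeta$, the time at which a standard Brownian motion first hits $c$. The compound Poisson variable $V$ satisfies
\[
v\,\P\{V=v\}=t\sum_{j>b}j\pi_j\,\P\{V=v-j\}.
\]
Restrict the sum to $j>\delta n$, let $n\to\infty$, and then let $\delta\to0$. The lower limit is at least
\[
c\,\E\Big(\big(2\pi(1-\zeta)\big)^{-1/2}\one_{\{\zeta<1\}}\Big).
\]
By the strong Markov property, this expectation is the density at $c$ of the Brownian motion at time $1$. This proves~\eqref{eq:fatou}.
\end{proof}

\section{Multivariate mixed Poisson laws for arbitrary graphs}\label{sec:multi}
We return to the setting of Section~\ref{sec:graphs}.

\begin{theorem}\label{thm:multi}
Let $M\subset\{2,3,\dots\}$ be finite, $\bX=(X_j)_{j\in M}$, $\bA=(A_j)_{j\in M}$ and $\lambda=\sum_{j\in M}\E X_j$. There is an absolute constant $C$ such that, for every finite connected rooted graph,
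\[
\dtv\big(\bX,\MPo(\bA)\big)\le C\lambda\sum_{j\in M}\sqrt{\frac{\log j}j}.
\]
\end{theorem}

Hence, for finitely many sizes tending to infinity and bounded means, every joint limit law is multivariate mixed Poisson. The proof uses an interpolation, in the spirit of~\cite{BP,NNP}.

\begin{proof}
Let $0\le f\le1$ and $\theta\in[0,1]$. Let $\Phi(\theta,\bX,\bA)$ be the mean of $f$ at the vector with entries $\Bin(X_j,\theta)+\Po((1-\theta)A_j)$, all summands being independent. Define $\Phi_k$ in the same way from $f(\cdot+\be_k)-f$. Then
\[
\partial_\theta\Phi=\sum_{k\in M}\big(X_k\Phi_k(\theta,\bX-\be_k,\bA)-A_k\Phi_k(\theta,\bX,\bA)\big).
\]
Each $\Phi_k$ is $2$-Lipschitz in $(\bX,\bA)$ for the $\ell^1$-norm. Integrating over $\theta$ and using~\eqref{eq:mecke}, we obtain
\[
\dtv\big(\bX,\MPo(\bA)\big)\le2\sum_{k\in M}\E\int h_k(x,\eta)\big(|\bX^x-\bX-\be_k|_1+|\bA^x-\bA|_1\big)dx .
\]

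Let $x=(vw,t)$ cut off the $k$-branch $B$. As in Lemma~\ref{lem:add}, the edges outside $B$ contribute at most $U_v(t)+U_v^x(t)$ for each size $j$. By Lemma~\ref{lem:anti} with $a\to\infty$, their total contribution is $\Oh(\lambda\sum_jj^{-1/2})$.

The edges of $B$ contribute the number $n(x)$ of cuts with size in $M$ that $\eta$ makes in $B$ after time $t$. They also contribute its compensator, which has the same conditional mean. Each of these cuts is at a bridge whose far endpoint $u$ is contained in $B$, and different cuts have different far endpoints. With $L_u$ referring to the size $k$, it follows that
\[
\int h_k(x,\eta)\,n(x)\,dx\le\sum_uL_u(0),
\]
where $u$ runs through the far endpoints of all cuts with size in $M$. For $s>0$,
\[
L_u(0)\le s+\int_0^\infty\one_{\{u\text{ is in a $k$-branch of }G_t,\ L_u(t)>s\}}\,dt .
\]
A $k$-branch contains at most $k$ vertices, and $\E A_k\le\lambda$. By the Markov property,
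\[
\E\int h_k(x,\eta)\,n(x)\,dx\le\lambda\big(s+k\sup\P\{L_u(0)>s\}\big),
\]
the supremum being over all graphs and vertices.

Consider the phases from the proof of Lemma~\ref{lem:anti}, now with all rates equal to one. More than $i$ phases occur with probability at most $e^{-i^2/(2k)}$. The total length of the first $i$ phases is stochastically dominated by a sum of $i$ independent exponential variables of rate $k$. It therefore exceeds $2i/k$ with probability at most $(2/e)^i$. With $i=\lceil2\sqrt{k\log k}\rceil$ and $s=2i/k$, the supremum is $\Oh(k^{-2})$, and the theorem follows.
\end{proof}

\section{Outlook and open problems}
Theorem~\ref{thm:stein} applies to any count on a Poisson space, and it may be useful for other fragmentation and coalescence processes. For cutting procedures we leave two questions open. The first is whether the factor $\lambda$ and the logarithm can be removed from Theorem~\ref{thm:multi}, as they can for a single size by Theorem~\ref{thm:main}. The second is whether Theorem~\ref{thm:GW} remains true when $\xi$ has only a finite variance.

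\end{document}
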